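\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Non commutative functional calculus:\\ the quaternionic numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $S$-functional calculus of an arbitrary bounded operator $T$ on a quaternionic Hilbert space to functions which need not be regular on the $S$-spectrum. We prove that $\|f(T)\|\leq 8\sup_{W(T)}|f|$, with $4$ in place of $8$ for intrinsic functions. Here $W(T)$ is the quaternionic numerical range itself, which in general is not convex. The main tool is a new lower bound for the double layer kernel on the re-entrant part of its boundary.
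\end{abstract}

\section{Introduction}

Let $A$ be a bounded operator on a complex Hilbert space. The Cauchy integral defines $f(A)$ for every $f$ holomorphic near the spectrum, but it bounds $f(A)$ only in terms of the resolvent. A universal bound is obtained by passing to the numerical range. After the work of Delyon and Delyon \cite{dd}, Crouzeix \cite{cr} proved that $\|f(A)\|$ is at most $11.08$ times the supremum of $|f|$ on this convex set. The constant was lowered to $1+\sqrt2$ in \cite{cp}, and in 2026 to its optimal value $2$ by Jin \cite{jin} and by Lorist and Schwenninger \cite{ls}. Rows and columns of functions are treated in \cite{acv}, and arbitrary matrices of functions in \cite{oai}.

For a bounded right linear operator $T$ on a bilateral quaternionic Banach space, Colombo, Gentili, Sabadini and Struppa \cite{cgss} introduced the $S$-spectrum $\sigma_S(T)$ and the calculus
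\begin{equation}\label{cauchy}
f(T)=\frac1{2\pi}\int_{\partial U}S^{-1}(s,T)\,ds_I\,f(s).
\end{equation}
They treated functions regular on a ball containing $\sigma_S(T)$, and proved the product rule for series with real coefficients. The calculus is now known for all functions regular near $\sigma_S(T)$, together with a spectral mapping theorem, see \cite{cgk}, \cite{gantner}. For normal operators there is also a continuous calculus \cite{gmp}.

A new difficulty appears when one asks for a universal bound for (\ref{cauchy}): the quaternionic numerical range
$$
W(T)=\{\langle v,Tv\rangle\ :\ \|v\|=1\}
$$
is not convex. The complex theorems apply to $T$, but they give bounds on the convex hull of $W(T)$, and a polynomial bounded by $1$ on $W(T)$ can be arbitrarily large on the hull (Example \ref{bowtie}). There are also results for non convex domains, see \cite{cg}, \cite{cg2}, \cite[Theorem D]{pt}, which take as a hypothesis a lower bound for the double layer kernel of the operator. The usual source of such a bound is a family of exterior discs. At a re-entrant corner, which is what the sections of $W(T)$ have, the radii of these discs tend to zero and the resulting bound is not integrable.

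In this paper we prove that, nevertheless,
\begin{equation}\label{main}
\|f(T)\|\leq 2\kappa(T)\sup_{W(T)}|f|,\qquad
\kappa(T)=2+\frac2\pi(\omega_++\omega_-)\leq4,
\end{equation}
for every bounded $T$ on a bilateral quaternionic Hilbert space. The angles $\omega_\pm\in[0,\pi/2]$ measure the failure of convexity. For intrinsic functions the constant is $\kappa(T)$. As a consequence, we extend (\ref{cauchy}), with its product rule and spectral mapping theorem, to a larger class of functions. They need to be defined only on the part of $\ov{W(T)}$ near $\sigma_S(T)$, to be continuous there, and to be regular only at interior points. This is our main result, Theorem \ref{calculus}. To our knowledge, (\ref{main}) was not known with any finite universal constant.

The new idea is in Section 3. On the re-entrant arcs the double layer kernel has at most one negative eigenvalue, and this eigenvalue is controlled by the derivative of an angle of plane geometry. Its integral is therefore bounded independently of $T$. In Section 4 we turn this into a norm estimate by the method of \cite{ls}, and in Section 5 we construct the calculus.

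The restriction to Hilbert spaces is necessary for (\ref{main}). We do not determine the best universal constants. We show that they lie in $[2,4]$ for intrinsic functions and in $[\pi,8]$ in general, so that the complex constant $2$ is false for quaternionic coefficients.

\section{Slice functions and the numerical range}

\subsection{\it Slice functions.}

Let $e_0=1$, $e_1=i$, $e_2=j$, $e_3=k$ be the basis of $\hh$, let $\mathbb S$ be the sphere of imaginary units, and let $\cc=\rr+i\rr$. For $q\in\hh$ we write $\vec q=q-\re q$ and $\tau(q)=\re q+i|\vec q\,|$. For a set $X\subseteq\cc$ which is symmetric, that is invariant under conjugation, we put
$[X]=\{x+Iy:\ x+iy\in X,\ I\in\mathbb S\}$.

\begin{definition}
A (left) slice function on $[X]$ is a function of the form
$$
f(x+Iy)=\sum_{l=0}^3\big(\re f_l(x+iy)+I\im f_l(x+iy)\big)e_l,
$$
where the components $f_l:X\to\cc$ satisfy $f_l(\bar z)=\ov{f_l(z)}$. It is intrinsic if $f_1=f_2=f_3=0$. It is regular if $X$ is open and the $f_l$ are holomorphic.
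\end{definition}

\noindent On a ball centered at $0$ the regular functions are the series $\sum q^na_n$ used in \cite{cgss}, and the intrinsic ones are those with real coefficients. By the parallelogram law,
\begin{equation}\label{components}
\sum_{l=0}^3|f_l(z)|^2=\frac12\big(|f(z)|^2+|f(\bar z)|^2\big),\qquad z\in X.
\end{equation}

\subsection{\it Bounded operators.}

Let $V\neq\{0\}$ be a right quaternionic Hilbert space, with $\langle up,vq\rangle=\bar p\langle u,v\rangle q$, and let $\mathcal B(V)$ denote the bounded right linear operators on $V$. Whenever non intrinsic functions are applied to operators, we assume that $V$ is bilateral, with $\|av\|=|a|\|v\|$, and we set $(Ta)v=T(av)$. The $S$-spectrum of $T$ is the set of $s\in\hh$ for which $Q_s=T^2-2(\re s)T+|s|^2\Id$ is not invertible, and $S^{-1}(s,T)=-Q_s^{-1}(T-\bar s\Id)$.

Restricting the right scalars to $\cc$ makes $V$ a complex Hilbert space with the same norm. Its inner product $(u,v)$, linear in $v$, is the orthogonal projection of $\langle u,v\rangle$ on $\cc$. We write $A$ for $T$ regarded as a complex operator; thus $(z-A)v=vz-Tv$. For a complex operator $M$ we put $\re M=(M+M^*)/2$. The map $Jv=vj$ is antiunitary and commutes with $A$. Since $Q_z=(z-A)(\bar z-A)$ for $z\in\cc$, we have $\sigma_S(T)=[\sigma(A)]$.

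If $f$ is regular near $\sigma_S(T)$, then (\ref{cauchy}) is related to the Riesz--Dunford calculus by
\begin{equation}\label{split}
f(T)v=\sum_{l=0}^3f_l(A)(e_lv),
\end{equation}
see \cite{gantner}. Indeed, by right linearity we may take $f$ intrinsic. Use a symmetric contour in $\cc$ with outer unit normal $\nu$, and put $c=\nu f(s)$. In both calculi the points $s$ and $\bar s$ together contribute $2Q_s^{-1}(\re(\bar sc)\Id-(\re c)T)\,|ds|/2\pi$.

\subsection{\it The numerical range.}

Replacing $v$ by $vp$, $|p|=1$, shows that $W(T)$ is a union of spheres $x+y\mathbb S$. In particular $W(T^*)=W(T)$. We set
$$
\W=\ov{W(T)},\qquad B=\W\cap\cc,\qquad K=\tau(\W)=\{z\in B:\ \im z\geq0\}.
$$
Thus $\W=[B]$ and $B=K\cup K^*$, where $X^*=\{\bar z:z\in X\}$. We call $K$ the upper bild of $T$. We use the following theorem of So and Thompson \cite{st}.

\begin{theorem}
The upper bild of a quaternionic square matrix is convex.
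\end{theorem}

\noindent By compression to two dimensional subspaces, $K$ is convex for every $T\in\mathcal B(V)$. Hence the horizontal sections of $B$ are intervals, and $\cc\setminus B$ is connected. We also need three known facts.

\begin{lemma}\label{basic}
Let $T\in\mathcal B(V)$. Then $\sigma(A)\subseteq B$, and $(v,Av)$ lies in the convex hull of $B$ for every unit vector $v$. If $\dim V\geq2$, then $K$ meets $\rr$.
\end{lemma}
\begin{proof}
Let $\|v\|=1$ and $q=\langle v,Tv\rangle$. Then $\|vz-Tv\|\geq|z-q|\geq{\rm dist}(z,\W)$. The same holds for the adjoint, and the first claim follows (cf. \cite{cdm}). The point $(v,Av)$ lies on the segment from $\tau(q)$ to $\ov{\tau(q)}$, which gives the second. Finally, a two dimensional compression of $T-T^*$ has orthonormal eigenvectors $v_1,v_2$ with right eigenvalues $ic_1,ic_2$, $c_1,c_2\geq0$. Then $\langle v,Tv\rangle$ is real for $v=v_1\sqrt{c_2}+v_2j\sqrt{c_1}$, or for $v=v_1$ if $c_1=c_2=0$.
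\end{proof}

\begin{definition}\label{angles}
Let $\dim V\geq2$ and $K\cap\rr=[a,b]$. We denote by $\omega_+$, $\omega_-$ the least angles in $[0,\pi/2]$ such that, for all $x+iy\in K$,
$$
(x-b)\cos\omega_+\leq y\sin\omega_+,\qquad (a-x)\cos\omega_-\leq y\sin\omega_-,
$$
and we set $\kappa(T)=2+\frac2\pi(\omega_++\omega_-)$. If $\dim V=1$ we set $\kappa(T)=2$.
\end{definition}

\noindent Clearly $2\leq\kappa(T)\leq4$. If $\W$ is convex, it contains the real parts of its points, and so $\kappa(T)=2$.

\section{Geometric properties of the double layer kernel}

\begin{definition}
Let $\Gamma$ be a positively oriented piecewise $C^1$ Jordan curve enclosing $\sigma(A)$, with outer unit normal $\nu=\nu(s)$. The double layer kernel of $A$ is
$$
\mu(s)=\frac1\pi\re\big(\nu(s-A)^{-1}\big),\qquad s\in\Gamma.
$$
\end{definition}

\noindent The use of this kernel goes back to \cite{dd}. The Cauchy formula gives $\int_\Gamma\mu\,|ds|=2\Id$. Since $\re M^{-1}=(M^{-1})^*(\re M)M^{-1}$, we have $\mu(s)\geq0$ whenever $\re(\bar\nu(s-A))\geq0$. So, by Lemma \ref{basic},
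\begin{equation}\label{positive}
\re\big(\bar\nu(s-\zeta)\big)\geq0\ \hbox{ for all }\zeta\in B\quad\Longrightarrow\quad\mu(s)\geq0.
\end{equation}

Up to the end of Proposition \ref{kernel} we assume $2\leq\dim V<\infty$. A unit complex number $\nu$ is called an outer normal to $K$ at $z\in K$ if $\re(\bar\nu(z-\zeta))\geq0$ for all $\zeta\in K$. A line which supports $K$ from below may cut through $K^*$. The next lemma shows that this costs only one eigenvalue.

\begin{lemma}\label{contact}
Let $\nu$ be an outer normal to $K$ at $z$, and suppose that $\im\nu\geq0$ or $\im z>0$. Let $e$ be a unit vector with $\langle e,Te\rangle=z$, and put $N=\re(\bar\nu(z-A))$. Then $Ne=0$, and $N$ has at most one negative eigenvalue, counted with multiplicity.
\end{lemma}
\begin{proof}
We have $(e,Ne)=0$. If $\im\nu\geq0$, the inequality defining the outer normal holds on $K^*$ too. Hence $N\geq0$ by Lemma \ref{basic}, and $Ne=0$.

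Let now $\nu=c-id$ with $d>0$, and $z=x+iy$ with $y>0$. Since $K$ meets $\rr$, we have $c\neq0$. Subtracting a real constant from $T$ and $z$, which does not change $N$, we may assume $\re(\bar\nu z)=0$, that is $cx=dy$. Write $q(v)=\langle v,Tv\rangle=\sum q_l(v)e_l$ with $q_l(v)$ real. For all $v\in V$,
\begin{equation}\label{forms}
\Phi(v):=-c\,q_0(v)+d\,|\vec q(v)|\geq0,\qquad (v,Nv)=-c\,q_0(v)+d\,q_1(v).
\end{equation}
Since $\vec q(e)=iy$ with $y>0$, we have $|\vec q(v)|-q_1(v)=O(\|v-e\|^2)$ near $e$. Therefore $(v,Nv)\geq-O(\|v-e\|^2)$. As $(e,Ne)=0$, this forces $Ne=0$.

The equality $Ne=0$ reads $T^*e=-(Te)\bar\nu^2$. Let $V'=\{v:\langle Te,v\rangle=0\}$. Since $z\neq0$, we have the direct sum $V=e\hh\oplus V'$. For $v\in V'$ both $\langle v,Te\rangle$ and $\langle e,Tv\rangle$ vanish, so that
$$
q(ep+v)=\bar pzp+q(v),\qquad p\in\hh.
$$
Choose $p$ with $y\,\bar pip=-\vec q(v)$. Then $q(ep+v)$ is real, and $cx|p|^2=dy|p|^2=d|\vec q(v)|$. By (\ref{forms}),
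$$
0\leq\Phi(ep+v)=-d|\vec q(v)|-c\,q_0(v)\leq(v,Nv).
$$
As $Ne=0$, the form of $N$ is nonnegative on $e\cc\oplus V'$, a subspace of complex codimension one.
\end{proof}

\begin{lemma}\label{inverse}
Let $M$ be an invertible complex matrix such that $\re M$ has at most one negative eigenvalue. Let $w$ be a unit vector such that $M^*w$ is a multiple of $Mw$, and suppose that $m=(w,Mw)$ has $\re m<0$. Then
$$
\re M^{-1}\geq\re(1/m)\,\Id.
$$
\end{lemma}
\begin{proof}
Given $x$, write $M^{-1}x=wt+v$ with $t=(w,x)/m$. Then $(w,Mv)=0$. Thus $v$ is orthogonal to $M^*w\neq0$, hence also to $Mw$. So $w$ and $v$ are orthogonal for the form of $\re M$. This form is negative at $w$ and has only one negative square, so it is nonnegative at $v$. Therefore
$$
\re(x,M^{-1}x)=|t|^2\re m+\re(v,Mv)\geq|(w,x)|^2\re\frac1m\geq\|x\|^2\re\frac1m .\qedhere
$$
\end{proof}

We now choose the contour. For $\varepsilon>0$ let $K_\varepsilon=\{s\in\cc:{\rm dist}(s,K)\leq\varepsilon\}$. This convex set has $C^1$ boundary. Each boundary point is $s=z+\varepsilon\nu$, where $\nu$ is the outer normal to $K_\varepsilon$ at $s$ and is an outer normal to $K$ at $z$. The real axis passes through the interior of $K_\varepsilon$, and cuts the boundary at two points $a_\varepsilon<b_\varepsilon$. Let $\Gamma^+$ be the upper arc from $b_\varepsilon$ to $a_\varepsilon$. Then
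$$
\Gamma_\varepsilon(K)=\Gamma^+\cup(\Gamma^+)^*
$$
is a Jordan curve which encloses $B$, and all its points are at distance $\varepsilon$ from $B$.

If $s\in\Gamma^+$ and $\im\nu<0$, then $\im z>0$; in particular $\nu\neq-i$, because $K$ meets $\rr$. Since $\nu$ turns monotonically, the non real points of $\Gamma^+$ with $\im\nu<0$ form two open arcs, possibly empty: an initial arc $\gamma_+$, on which $\re\nu>0$, and a final arc $\gamma_-$, on which $\re\nu<0$. On $\gamma_+$ the unit tangent is $i\nu=e^{i\theta}$, where $\theta\in(0,\pi/2)$ is continuous and nondecreasing. So both coordinates increase along $\gamma_+$. This arc starts at $b_\varepsilon$ and ends at $z+\varepsilon$, for some $z\in K$ of maximal real part.

\begin{definition}
For $s\in\gamma_+$ we set
$$
\varphi(s)=\max_{\zeta\in K^*}\arg(s-\zeta)\in(0,\pi).
$$
\end{definition}

\noindent Thus $\varphi(s)$ is the direction of a line through $s$ which touches the lower half $K^*$ of $B$.

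\begin{prop}\label{kernel}
There is a measurable function $\beta$ on $\gamma_+$ such that $0\leq\beta\leq1/(\pi\varepsilon)$, $\mu+\beta\Id\geq0$ almost everywhere, and
\begin{equation}\label{osc}
\pi\int_{\gamma_+}\beta\,|ds|\leq\sup_{\gamma_+}\varphi-\inf_{\gamma_+}\varphi .
\end{equation}
\end{prop}
\begin{proof}
Parametrize $\gamma_+$ by arc length. The function $\varphi$ is Lipschitz, being a maximum of functions with Lipschitz constant $1/\varepsilon$. Fix a point $s$ at which it is differentiable, and let $\zeta\in K^*$ attain the maximum. The function $\varphi-\arg(\,\cdot-\zeta)$ has a minimum at $s$, so
\begin{equation}\label{derivative}
\varphi'=\im\frac{e^{i\theta}}{s-\zeta}=\re\frac{\nu}{s-\zeta}=\frac{\sin(\theta-\varphi)}{|s-\zeta|}.
\end{equation}
We take $\beta=\max(-\varphi',0)/\pi$, so that $0\leq\beta\leq1/(\pi\varepsilon)$.

Suppose that $\varphi\leq\theta$ at $s$. For every $\zeta'\in K^*$ we then have
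$$
\re\big(\bar\nu(s-\zeta')\big)=|s-\zeta'|\sin\big(\theta-\arg(s-\zeta')\big)\geq0.
$$
The left side is also positive for $\zeta'\in K$. Hence $\mu(s)\geq0$ by (\ref{positive}).

Suppose that $\varphi>\theta$ at $s$, and put $M=\bar\nu(s-A)$. We have $s=z+\varepsilon\nu$ with $\im z>0$. By Lemma \ref{contact}, the operator $\re M=\re(\bar\nu(z-A))+\varepsilon\Id$ has at most one negative eigenvalue.

We apply Lemma \ref{contact} a second time, now at $\bar\zeta$. By the definition of $\varphi$, the number $n=-ie^{i\varphi}$ is an outer normal to $K^*$ at $\zeta$, and $\re(\bar n(s-\zeta))=0$. So $\bar n=\sin\varphi+i\cos\varphi$ is an outer normal to $K$ at $\bar\zeta$. If $\varphi\leq\pi/2$, then $\im\bar n\geq0$. If $\varphi>\pi/2$, then $\re\zeta>\re s>b_\varepsilon$, so $\zeta$ is not real. In both cases the lemma applies, and a unit vector $e$ with $\langle e,Te\rangle=\bar\zeta$ is in the kernel of $\re(n(\bar\zeta-A))$. For $w=Je$ we obtain
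$$
(w,Aw)=\zeta,\qquad \re\big(\bar n(s-A)\big)w=\re\big(\bar n(\zeta-A)\big)w=0.
$$
Hence $M^*w$ is a multiple of $Mw$. Moreover $m=(w,Mw)=\bar\nu(s-\zeta)$ satisfies $\re(1/m)=\varphi'<0$, by (\ref{derivative}). Lemma \ref{inverse} now gives
$$
\pi\mu(s)=\re M^{-1}\geq\varphi'\,\Id=-\pi\beta(s)\,\Id .
$$

It remains to prove (\ref{osc}). On each component of the open set $\{\varphi>\theta\}$ the function $\varphi-\theta$ is decreasing, by (\ref{derivative}). Such a component cannot start at an interior point of $\gamma_+$, because $\varphi-\theta$ would vanish there. So this set is an initial subarc, possibly empty. On it $\pi\beta=-\varphi'$, and outside it $\beta=0$, almost everywhere. Integration gives (\ref{osc}).
\end{proof}

We now allow $V$ to have infinite dimension.

\begin{theorem}\label{mass}
Let $\dim V\geq2$, $T\in\mathcal B(V)$ and $\delta>0$. There exist $\varepsilon\in(0,\delta)$ and a finite dimensional right subspace $V_1$ with the following property. Let $T_0$ be the compression of $T$ to a finite dimensional right subspace $V_0\supseteq V_1$, let $L$ be its upper bild, and let $\mu$ be its double layer kernel on $\Gamma=\Gamma_\varepsilon(L)$. Then there is a bounded measurable $\beta\geq0$ on $\Gamma$ such that
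$$
\mu+\beta\Id\geq0\ \hbox{ a.e.},\qquad 2+\int_\Gamma\beta\,|ds|\leq\kappa(T)+\delta .
$$
\end{theorem}
\begin{proof}
We have $L\subseteq K$. Given $0<\eta<\varepsilon$, the compactness of $K$ allows us to choose $V_1$, of dimension at least two, so that every point of $K$ is within $\eta$ of $L$ for all $V_0\supseteq V_1$. In this proof $b$ and $\omega_\pm$ refer to $K$, while $b_\varepsilon$, $\gamma_\pm$ and $\varphi$ refer to $L$. Note that $b_\varepsilon\geq b+\varepsilon-\eta>b$.

Take $\beta$ on $\gamma_+$ from Proposition \ref{kernel}. We claim that, for all small $\varepsilon$ and then all small $\eta$,
\begin{equation}\label{claim}
\int_{\gamma_+}\beta\,|ds|\leq\frac{\omega_+}\pi+\frac\delta4 .
\end{equation}
We may assume that $\gamma_+$ is not empty, and we distinguish two cases.

Suppose first that $K$ has a non real point $z_*$ of maximal real part. Let $s\in\gamma_+$ and $\zeta\in L^*$. The point $s-b$ is in the first quadrant. By Definition \ref{angles}, $b-\zeta$ is in the closed convex sector $0\leq\arg\leq\pi/2+\omega_+$. Adding the two, we get $\varphi(s)\leq\pi/2+\omega_+$. Next choose $z'\in L$ with $|z'-z_*|\leq\eta$. Then $\re(s-\bar z')\leq2\varepsilon$ and $\im(s-\bar z')\geq\im z_*-\varepsilon$. So, for $\varepsilon<\im z_*$,
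$$
\varphi(s)\geq\frac\pi2-\arctan\frac{2\varepsilon}{\im z_*-\varepsilon},
$$
and (\ref{claim}) follows from (\ref{osc}) when $\varepsilon$ is small.

Otherwise $b$ is the only point of $K$ of maximal real part. The monotone arc $\gamma_+$ runs from $b_\varepsilon$ to $z+\varepsilon$, where $z\in L$ and $b-\eta\leq\re z\leq b$. Its length is thus at most
$$
\eta+\max\{\im\zeta:\ \zeta\in K,\ \re\zeta\geq b-\eta\},
$$
which tends to $0$ with $\eta$. Since $\beta\leq1/(\pi\varepsilon)$, (\ref{claim}) follows again.

The antiunitary $J$ gives $\mu(\bar s)=J\mu(s)J^{-1}$, so the same $\beta$ serves on $\gamma_+^*$. The contour of $-T_0$ is $-\Gamma$, and its kernel at $-s$ equals $\mu(s)$. Applying the above to $-T$ therefore provides $\beta$ on $\gamma_-$ and $\gamma_-^*$, with $\omega_-$ in (\ref{claim}). On the rest of $\Gamma$ the tangent lines leave $L\cup L^*$ on their inner side, so by (\ref{positive}) we may take $\beta=0$. Adding the four contributions gives the statement.
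\end{proof}

\section{Norm estimates on the numerical range}

The addition of a scalar function to the double layer kernel is a device used in \cite{cg}. For one function the next lemma follows from \cite[Lemma 1 and Remark 2(ii)]{ls}, and the case $\rho=2$ is in \cite{acv}. Since we need several functions and $\rho\geq2$ together, we include the proof. It is the argument of \cite{ls}, with powers replaced by the products used in \cite{acv}.

\begin{lemma}\label{column}
Let $A$ act on a finite dimensional complex Hilbert space $H$, and let $\mu$ be its double layer kernel on $\Gamma$. Let $\beta\geq0$ be bounded and measurable, with $\mu+\beta\Id\geq0$ a.e., and put $\rho=2+\int_\Gamma\beta\,|ds|$. If finitely many complex polynomials $p_l$ satisfy $\sum_l|p_l|^2\leq1$ on $\Gamma$, then
$$
\sum_l\|p_l(A)x\|^2\leq\rho^2\|x\|^2,\qquad x\in H.
$$
\end{lemma}
\begin{proof}
The formula $(Yx)(s)=\rho^{-1/2}(\mu(s)+\beta(s)\Id)^{1/2}x$ defines an isometry $Y:H\to L^2(\Gamma;H)$. For a polynomial $g$, the Cauchy formula gives
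$$
E(g):=\rho\,Y^*\bar gY-g(A)^*=\int_\Gamma\ov{g(s)}\Big(\frac{\nu}{2\pi}(s-A)^{-1}+\beta(s)\Id\Big)|ds|.
$$
In particular $E(g)$ commutes with $A$.

Let $\lambda^2$ be the largest eigenvalue of $\sum p_l(A)^*p_l(A)$, with unit eigenvector $x$, and suppose that $\lambda>\rho$. Put
$$
\xi=\lambda^{-1}\sum_l\bar p_l\,Yp_l(A)x,\qquad D=\|\xi-Yx\|.
$$
The Cauchy--Schwarz inequality gives $\|\xi\|\leq1$. For a word $\alpha=(l_1,\dots,l_n)$ let $p_\alpha=p_{l_1}\cdots p_{l_n}$ and $u_\alpha=p_\alpha(A)^*x$. With all sums over the words of length $n\geq0$, we have $\sum|p_\alpha|^2\leq1$ on $\Gamma$. Define $r_n=(\sum\|u_\alpha\|^2)^{1/2}$ and
$$
m_n=\re\sum_\alpha\big(x,p_\alpha(A)E(p_\alpha)x\big)=\rho\re\sum_\alpha(Yu_\alpha,\bar p_\alpha Yx)-r_n^2 .
$$
By the Cauchy formula $r_n\leq\frac1{2\pi}\int_\Gamma\|(s-A)^{-1}\|\,|ds|$, so the sequence $m_n$ is bounded. Commuting $p_l(A)$ with $E(p_\alpha p_l)$, we find
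\begin{equation}\label{next}
m_{n+1}=\re\sum_{\alpha,l}\big(u_\alpha,E(p_\alpha p_l)p_l(A)x\big)=\rho\lambda\re\sum_\alpha(Yu_\alpha,\bar p_\alpha\xi)-\lambda^2r_n^2 .
\end{equation}
Consequently
$$
\lambda m_n-m_{n+1}\geq\lambda(\lambda-1)r_n^2-\rho\lambda Dr_n\geq-\frac{\rho^2\lambda D^2}{4(\lambda-1)} .
$$
Multiplying by $\lambda^{-n}$ and summing over $n\geq1$ gives $m_1\geq-\rho^2\lambda D^2/(4(\lambda-1)^2)$. On the other hand, (\ref{next}) with $n=0$ gives $m_1\leq\rho\lambda(1-D^2/2)-\lambda^2$. Together these yield
$$
\lambda-\rho\leq\frac{\rho D^2}2\Big(\frac{\rho}{2(\lambda-1)^2}-1\Big).
$$
Since $\lambda>\rho\geq2$, we have $2(\lambda-1)^2>\rho$. So the right side is not positive, a contradiction.
\end{proof}

\begin{theorem}\label{row}
Let $T\in\mathcal B(V)$. For finitely many complex polynomials $p_l$ and vectors $v_l\in V$,
$$
\Big\|\sum_lp_l(A)v_l\Big\|\leq\kappa(T)\,\max_B\Big(\sum_l|p_l|^2\Big)^{1/2}\Big(\sum_l\|v_l\|^2\Big)^{1/2}.
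$$
\end{theorem}
\begin{proof}
If $\dim V=1$, then $A$ is normal with spectrum $B$, and the estimate holds with constant $1$. Otherwise fix $x\in V$ and $\delta>0$. In Theorem \ref{mass} choose $V_0$ containing also $x,Tx,\dots,T^nx$, where $n$ is the largest degree of the $p_l$. Then $p_l(A)x$ is unchanged when $T$ is replaced by $T_0$, and $\Gamma$ lies within $\delta$ of $B$. Lemma \ref{column} gives
$$
\sum_l\|p_l(A)x\|^2\leq(\kappa(T)+\delta)^2\,\|x\|^2\max_{{\rm dist}(z,B)\leq\delta}\sum_l|p_l(z)|^2 .
$$
Let $\delta\to0$. We apply the resulting inequality to $T^*$, which has the same $B$ and the same $\kappa$, and to the polynomials $\ov{p_l(\bar z)}$. It bounds the map $x\mapsto(p_l(A)^*x)_l$, whose adjoint is the map in the statement.
\end{proof}

\begin{corollary}\label{poly}
For every polynomial $f(q)=\sum q^na_n$ with $a_n\in\hh$,
$$
\Big\|\sum T^na_n\Big\|\leq2\kappa(T)\sup_{W(T)}|f| .
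$$
If the $a_n$ are real, the factor $2$ can be omitted.
\end{corollary}
\begin{proof}
Use (\ref{split}), (\ref{components}) and Theorem \ref{row} with $v_l=e_lv$. There are four such vectors in general, and one if the $a_n$ are real.
\end{proof}

The following examples compare these estimates with the complex theory.

\begin{example}\label{bowtie}{\rm
Let $T={\rm diag}(1+i,-1+i)$ on $\hh^2$. The points of $W(T)$ are $2t-1+tI_1+(1-t)I_2$, with $t\in[0,1]$ and $I_1,I_2\in\mathbb S$. Hence
$$
W(T)=\{q:\ |\re q|\leq|\vec q\,|\leq1\}.
$$
If $\|T'-T\|<1/4$, whether or not $T'$ is normal, the point $1/2$ is in the convex hull of $W(T')$ but not in $W(T')$. By Runge's theorem there are real polynomials bounded by $1$ on $W(T')$ and arbitrarily large at $1/2$. So an estimate on the convex hull does not give Corollary \ref{poly}.}
\end{example}

\begin{example}\label{lower}{\rm
1. For $T=\left[\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right]$ the set $W(T)$ is the closed unit ball, and $f(q)=q$ attains the intrinsic bound $\kappa(T)=2$.

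\noindent
2. In $\hh^8$ let $v=\frac12(1,i,j,k,0,0,0,0)$. Since $\langle v,av\rangle=\re a$, the vectors $w_l=e_lv$, $l=0,\dots,3$, are orthonormal. Complete them by $w_0',\dots,w_3'$ to an orthonormal basis, and set
$$
Tw_l=l\,w_l+2\varepsilon w_l',\qquad Tw_l'=l\,w_l' .
$$
Then $W(T)$ lies within $\varepsilon$ of $[0,3]$. Given $\delta>0$, Weierstrass approximation and interpolation provide a quaternionic polynomial $p$ with $p(l)=e_l$ and $|p|<1+\delta$ on $[0,3]$. The intrinsic function $g(q)=\prod_{l=0}^3\tanh(\pi(q-l)/4\varepsilon)$ is regular for $|\vec q\,|<2\varepsilon$ and bounded by $1$ for $|\vec q\,|\leq\varepsilon$. So $f=gp$ satisfies $|f|\leq1+\delta$ on $W(T)$ for small $\varepsilon$. By (\ref{split}),
$$
f(T)v=\sum_{l=0}^32\varepsilon g'(l)\,w_l',\qquad\hbox{and}\qquad 2\varepsilon|g'(l)|\to\frac\pi2\quad(\varepsilon\to0).
$$
Thus $\|f(T)v\|\to\pi$, and no universal constant in (\ref{main}) is smaller than $\pi$.

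\noindent
3. The shift $T$ on $\ell^1(\hh)$ has norm $1$, and $\|\sum T^na_n\|=\sum|a_n|$ for real $a_n$. This is not bounded by any multiple of $\sup_{|q|\leq1}|\sum q^na_n|$. So Corollary \ref{poly} has no analogue on general Banach spaces, even with the ball of radius $\|T\|$ in place of $W(T)$.}
\end{example}

\section{The extended functional calculus}

\begin{definition}
Let $T\in\mathcal B(V)$, and let $U\subset\cc$ be a bounded symmetric open set containing $\sigma(A)$. We denote by $\mathcal A_U(T)$ the set of slice functions on $[B\cap U]=\W\cap[U]$ whose components are continuous on $B\cap U$ and holomorphic in its interior. We denote by $\mathcal A(T)$ the union of these sets, two functions being identified when they agree on a neighborhood of $\sigma_S(T)$ in $\W$.
\end{definition}

\noindent By restriction, every function regular near $\sigma_S(T)$ belongs to $\mathcal A(T)$. So does every continuous slice function on $\W$ which is regular in the interior of $\W$.

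To localize Theorem \ref{row} we use the classical localization operator of Vitushkin, see \cite{gamelin}. If $\psi$ is a bounded measurable function vanishing outside $U$, its Cauchy transform
$$
\mathcal C\psi(z)=\frac1\pi\int_U\frac{\psi(\zeta)}{z-\zeta}\,d{\rm Area}(\zeta)
$$
is continuous on $\cc$, is bounded by a constant depending on $U$ times $\|\psi\|_\infty$, and satisfies $\bar\partial\mathcal C\psi=\psi$ in the sense of distributions.

\begin{lemma}\label{local}
Let $U\subset\cc$ be a bounded open set containing $\sigma(A)$.
\begin{itemize}
\item[(a)] There is $C=C(T,U)$ such that $\|h(A)\|\leq C\max_{B\cap\ov U}|h|$ for every $h$ holomorphic near $B\cap\ov U$.
\item[(b)] There is an open set $U'$, with $\sigma(A)\subset U'$ and $\ov{U'}\subset U$, such that every function continuous on $B\cap U$ and holomorphic in its interior is a uniform limit on $B\cap\ov{U'}$ of functions holomorphic near $B\cap\ov{U'}$.
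\end{itemize}
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on an open set $U_1\supset\sigma(A)$.

(a) Let $M>\max_{B\cap\ov U}|h|$. Choose an open set $G\supset B$ so small that $h$ is holomorphic, with $|h|<M$, at the points of $G\cap\ov U$. Put $k=\mathcal C(1_Gh\bar\partial\chi)$ and $g=\chi h-k$. Then $k$ is holomorphic on $U_1$, $g$ is holomorphic on $G$, and both are bounded by $C_1M$, where $C_1$ depends only on $U$ and $\chi$. Since $h=g+k$ near $\sigma(A)$, we have $h(A)=g(A)+k(A)$. As $\cc\setminus B$ is connected, $g$ is a uniform limit of polynomials on a neighborhood of $B$, by Runge's theorem. So Theorem \ref{row} gives $\|g(A)\|\leq4C_1M$. The Cauchy integral over a fixed contour in $U_1$ gives $\|k(A)\|\leq C_2M$.

(b) For such a function $F$, put $k=\mathcal C(1_BF\bar\partial\chi)$. Then $k$ is holomorphic on $U_1$, while $\chi F-k$ is continuous on $B$ and holomorphic in its interior. By Mergelyan's theorem \cite{gamelin}, $\chi F-k$ is the uniform limit on $B$ of polynomials $p_n$. Hence $p_n+k\to F$ uniformly on $B\cap U_1$. Any open $U'\supset\sigma(A)$ with $\ov{U'}\subset U_1$ will do.
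\end{proof}

\begin{theorem}\label{calculus} (Functional calculus on the numerical range)
Let $V$ be a bilateral quaternionic Hilbert space and let $T\in\mathcal B(V)$. There is a unique right linear map $f\mapsto f(T)$ from $\mathcal A(T)$ to $\mathcal B(V)$ such that:
\begin{itemize}
\item[(I)] $f(T)$ is given by (\ref{cauchy}) when $f$ is regular near $\sigma_S(T)$;
\item[(II)] for each $U$ there is $C$ with $\|f(T)\|\leq C\sup_{\W\cap[U]}|f|$ for all $f\in\mathcal A_U(T)$.
\end{itemize}
This map has the following further properties.
\begin{itemize}
\item[(III)] If $f,g\in\mathcal A(T)$ and $f$ is intrinsic, then
$$
(fg)(T)=f(T)g(T),\qquad\sigma_S(f(T))=f(\sigma_S(T)).
$$
\item[(IV)] If $f$ is a continuous slice function on $\ov{W(T)}$, regular in the interior, then
$$
\|f(T)\|\leq2\kappa(T)\sup_{W(T)}|f|\leq8\sup_{W(T)}|f| .
$$
If in addition $f$ is intrinsic, then
$$
\|f(T)\|\leq\kappa(T)\sup_{W(T)}|f|\leq4\sup_{W(T)}|f| .
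$$
\end{itemize}
\end{theorem}
\begin{proof}
Let $F$ be a component of a function in $\mathcal A_U(T)$. By Lemma \ref{local}(b) there are functions $h_n$, holomorphic near $B\cap\ov{U'}$, which converge to $F$ uniformly on this set. By Lemma \ref{local}(a) for $U'$, the limit
$$
F(A)=\lim_{n\to\infty}h_n(A)
$$
exists in norm, and $\|F(A)\|\leq C(T,U')\sup_{B\cap U}|F|$. The limit is the same for any other approximating sequence on any other neighborhood $U''$ of $\sigma(A)$: apply Lemma \ref{local}(a) on $U'\cap U''$ to the differences. Sums and products of approximating sequences approximate sums and products. Hence $F\mapsto F(A)$ is real linear and multiplicative, and it extends the Riesz--Dunford calculus.

Taking $U'$ symmetric and replacing $h_n(z)$ by $\frac12(h_n(z)+\ov{h_n(\bar z)})$, we may assume that $h_n(A)$ commutes with $J$. So $F(A)$ commutes with $J$, that is $F(A)\in\mathcal B(V)$.

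We now define $f(T)$ by formula (\ref{split}). This map is right linear and satisfies (I). It satisfies (II) by (\ref{components}). The approximation of the four components shows that every $f\in\mathcal A_U(T)$ is a uniform limit on $\W\cap[U']$ of functions regular near $\sigma_S(T)$. So (I) and (II) determine the map.

To prove (III), observe that the components of $fg$ are $f_0g_l$, and so
$$
(fg)(T)=\sum_lf_0(A)g_l(A)e_l=f(T)g(T).
$$
Let $h_n$ approximate $f_0$. The operators $h_n(A)$ and $f_0(A)$ commute. By the Gelfand theory of a maximal commutative subalgebra containing them, the Hausdorff distance between their spectra is at most $\|h_n(A)-f_0(A)\|$. Since $\sigma(h_n(A))=h_n(\sigma(A))$, in the limit $\sigma(f_0(A))=f_0(\sigma(A))$. Therefore $\sigma_S(f(T))=[f_0(\sigma(A))]=f(\sigma_S(T))$.

Under the hypothesis of (IV), Mergelyan's theorem and the same symmetrization show that each $f_l$ is a uniform limit on $B$ of polynomials with real coefficients. Thus $f$ is a uniform limit on $\W$ of quaternionic polynomials, which can be taken real if $f$ is intrinsic. By (II), the estimates of Corollary \ref{poly} pass to the limit.
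\end{proof}

\begin{remark}{\rm
The extension is a proper one. For instance, suppose that $\W$ does not meet $(-\infty,0)$. Then the principal powers $q^t$, $t>0$, satisfy the hypothesis of (IV). They give a semigroup $T^t$ with $\|T^t\|\leq4\sup_{q\in W(T)}|q|^t$. This holds even if $0\in\sigma_S(T)$, in which case (\ref{cauchy}) is not available for non integer $t$, and even if $0$ is interior to the convex hull of $W(T)$, in which case the complex numerical range theorems do not apply to these functions.}
\end{remark}

\end{document}
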